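\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the exact decomposition threshold for even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taylor proved that, subject to divisibility, a large graph on $n$ vertices decomposes into cycles of length four if its minimum degree is at least $2n/3-1$, and into cycles of any fixed length $2k\geq 8$ if its minimum degree is at least $n/2$. We give a short proof which uses neither iterative absorption nor any earlier minimum degree decomposition theorem. We set aside complete bipartite graphs with one side of constant size, remove cycles greedily from the rest, and absorb the remainder in one step by solving a congruence.
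\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a set of copies of $F$ in $G$ which uses each edge exactly once. For complete $G$, the existence question was answered by Kirkman~\cite{kirk} when $F$ is a triangle, and by Wilson~\cite{wilson} for every $F$ once $G$ is large. We are concerned with host graphs about which only the minimum degree is known.

A graph is \emph{$C_{2k}$-divisible} if all its degrees are even and $2k$ divides its number of edges. This is necessary for a $C_{2k}$-decomposition. Bryant and Cavenagh~\cite{BC} showed that for $k=2$ it is sufficient in graphs on $n$ vertices with minimum degree at least $(31/32+o(1))n$. Barber, K\"uhn, Lo and Osthus~\cite{BKLO} obtained the asymptotically optimal bounds, which are $(2/3+o(1))n$ for $k=2$ and $(1/2+o(1))n$ for $k\geq 3$. There are extensions to all bipartite $F$ in~\cite{GKLMO} and to multipartite hosts in~\cite{SFY}. The exact result is due to Taylor.

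\begin{theorem}[\cite{taylor}]\label{thm:main}
Let $k=2$ or $k\geq 4$, and let $n$ be sufficiently large in terms of $k$. Suppose that $G$ is a $C_{2k}$-divisible graph on $n$ vertices and
\[
\delta(G)\geq\begin{cases}2n/3-1&\text{if }k=2,\\ n/2&\text{if }k\geq 4.\end{cases}
\]
Then $G$ has a $C_{2k}$-decomposition.
\end{theorem}

Both bounds are sharp~\cite{taylor}. Taylor's proof relies on the theorem of~\cite{BKLO} and on iterative absorption in three settings: graphs of high minimum degree, bipartite graphs and expanders. Each setting needs a vortex, a cover-down lemma and absorbers built from transformers. We prove Theorem~\ref{thm:main} with one elementary lemma, Lemma~\ref{lem:absorb}, in place of this machinery. The only results we quote are the three classical ones in Section~\ref{sec:tools}.

\subsection{Outline of the proof}

The graph $K_{2k,t}$ has a $C_{2k}$-decomposition for every even $t\geq k$. So it can give up any two vertices $x,y$ of its large side and remain decomposable. This releases $2k$ paths of length two from $x$ to $y$. When $t$ is linear in $n$, one copy of $K_{2k,t}$ serves a positive proportion of all pairs. We reserve $o(n)$ random copies, which serve every pair of linear codegree many times over.

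Removing cycles greedily from the rest of $G$ leaves a graph $L$ of maximum degree $o(n)$. Cut $L$ into paths of length two and regard each as an auxiliary edge joining its ends. We would like to arrange these auxiliary edges into cycles of length $k$. The reserve allows us to add $2k$ parallel auxiliary edges between any pair of linear codegree. So it is enough to solve the problem \emph{modulo $2k$}, and there we may subtract cycles as well as add them. For $k=2$ we work modulo $2$ and take four vertices at a time from the reserve.

Signed decompositions go back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{wilsonint}, and turning them into absorbers is central to Keevash's work on designs (see~\cite{keevash}). Delcourt and Postle~\cite{DP} also absorb a leftover in one step, for cliques and by a different construction. The division into extremal and non-extremal cases follows~\cite{taylor}, as do two short arguments which are credited where they occur.

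Lemma~\ref{lem:absorb} is proved in Section~\ref{sec:absorbers}. Sections~\ref{sec:c4} and~\ref{sec:long}, which are independent of each other, deal with $k=2$ and $k\geq4$.

\section{Notation and tools}\label{sec:tools}

Let $G$ be a graph on $n$ vertices. The number of neighbours of $v$ in a set $U$ is $d(v,U)$. For sets $U,W$, which may overlap, let $e(U,W):=\sum_{u\in U}d(u,W)=e(W,U)$. The graph $G-H$ is obtained by deleting the edges of $H$, and $K(S,T)$ is the complete bipartite graph with sides $S$ and $T$. A \emph{cherry} $xzy$ is a path of length two, with \emph{ends} $x$ and $y$. A set of vertices is \emph{$\eta$-rich} if it has at least $\eta n$ common neighbours in $G$.

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and $\eta$. Throughout,
\[
D:=n^{4/5}.
\]
A list of sets or graphs, possibly with repetitions, is \emph{sparse} if each vertex lies in $O(D)$ of its members.

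Several constructions below proceed in steps, each involving $O(1)$ vertices. To \emph{pick} a vertex from a set of candidates means to discard those already involved in the current step and then take a remaining candidate which has been picked least often so far. If a construction makes $p$ picks, each from at least $\alpha n$ candidates for some fixed $\alpha>0$, then
\begin{equation}\label{eq:pick}
\text{no vertex is picked more than }2p/(\alpha n)+1\text{ times.}
\end{equation}
In particular, a sparse list of bounded sets stays sparse if we pick $O(1)$ further vertices for each member.

\begin{theorem}[Bondy and Simonovits~\cite{BS}]\label{thm:BS}
Let $k\geq2$. A graph on at most $n$ vertices with no copy of $C_{2k}$ has at most $100kn^{1+1/k}=O(n^{3/2})$ edges.
\end{theorem}

\begin{theorem}[Sotteau~\cite{sotteau}]\label{thm:sotteau}
Let $k\geq2$. If $s,t\geq k$ are even and $2k$ divides $st$, then $K_{s,t}$ has a $C_{2k}$-decomposition.
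\end{theorem}

\begin{lemma}[Chernoff's bound, see {\cite[Corollary~2.3]{JLR}}]\label{lem:chernoff}
A binomial random variable with mean $\mu$ lies between $\mu/2$ and $3\mu/2$ with probability at least $1-2e^{-\mu/12}$.
\end{lemma}

\section{Absorbers}\label{sec:absorbers}

The following lemma reduces our task to decomposing a graph $L$ of small maximum degree, to which we may attach small complete bipartite graphs at rich sets of our choice.

\begin{lemma}\label{lem:absorb}
Let $k\geq2$ and $1/n\ll\eta,1/k$. Let $G$ be a graph on $n$ vertices with $\delta(G)\geq\eta n$, and let $F\subseteq G$ satisfy $\Delta(F)\leq D$. Then there is a graph $L$ with $F\subseteq L\subseteq G$ and $\Delta(L)\leq4D$ for which the following holds.

Let $X_1,\dots,X_r$ be $\eta$-rich sets of size two or four, with no vertex in more than $n^{5/6}$ of them. Then there are sets $S_1,\dots,S_r$ of size $2k$ such that the graphs $K(S_i,X_i)$ are edge-disjoint subgraphs of $G-L$ and
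\[
G-L-\bigcup_{i=1}^rK(S_i,X_i)
\]
has a $C_{2k}$-decomposition. The sets $S_i$ can be chosen in turn, each avoiding a prescribed set of at most $4k^2$ vertices which may depend on the earlier choices.
\end{lemma}

The case $r=0$ shows that $G-L$ has a $C_{2k}$-decomposition. So $L$ is $C_{2k}$-divisible whenever $G$ is. We deduce the lemma from two propositions. The first finds the reserve.

\begin{prop}\label{prop:reserve}
Under the hypotheses of Lemma~\ref{lem:absorb}, let $t:=2\lfloor(\eta/4)^{2k}n\rfloor$. There are edge-disjoint graphs $K(U_j,T_j)\subseteq G-F$, with union $A^*$, such that:
\begin{enumerate}[\rm(i)]
\item the sets $U_j$ are pairwise disjoint, $|U_j|=2k$ and $|T_j|=t$;
\item $\Delta(F\cup A^*)\leq\eta n/10$;
\item every $\eta$-rich set of size at most four is contained in $\Omega(n^{9/10})$ of the sets $T_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $A^*$ empty and perform $m:=\lceil n^{9/10}\rceil$ rounds. In each round, let $G':=G-F-A^*$ and choose a set $U$ of $2k$ vertices uniformly at random. If $U$ avoids all earlier sets $U_j$ and has at least $t$ common neighbours in $G'$, choose a uniformly random set $T$ of $t$ such neighbours and add $K(U,T)$ to $A^*$. Otherwise do nothing. Then (i) and (ii) hold throughout, as $\Delta(F\cup A^*)\leq D+t+2km$.

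Fix an $\eta$-rich set $X$ with $|X|\leq4$, and condition on the history before some round. Let $Q$ consist of the common neighbours of $X$ in $G'$ which lie in no earlier $U_j$. By (ii), $|Q|\geq\eta n/2$, and the average of $d_{G'}(v,Q)$ over all vertices $v$ is at least $0.9\eta|Q|$. By convexity, the average number of common neighbours in $G'$ of a $2k$-subset of $Q$ is at least
\[
n\binom{0.9\eta|Q|}{2k}\Big/\binom{|Q|}{2k}\geq(\eta/2)^{2k}n\geq2t.
\]
So a proportion at least $t/n$ of these subsets have at least $t$ common neighbours. With probability $\Omega(1)$ the set $U$ is one of them. In that event every vertex of $X$ is a common neighbour of $U$, so $X\subseteq T$ with probability $\Omega(1)$. Hence the number of sets $T_j\supseteq X$ stochastically dominates a binomial variable with mean $\Omega(m)$. Lemma~\ref{lem:chernoff} and a union bound over $X$ give (iii).
\end{proof}

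\begin{prop}\label{prop:greedy}
Let $k\geq2$ and $1/n\ll\eta,1/k$. From any graph $G$ on $n$ vertices with $\delta(G)\geq\eta n$ one can remove edge-disjoint copies of $C_{2k}$ so as to leave maximum degree at most $3D$.
\end{prop}

\begin{proof}
Keeping each edge independently with probability $D/n$ and using Lemma~\ref{lem:chernoff}, we find a spanning subgraph $R$ whose degrees all lie between $\eta D/2$ and $2D$. Remove copies of $C_{2k}$ from $G-R$ for as long as possible. The remainder $H$ has $O(n^{3/2})$ edges by Theorem~\ref{thm:BS}. Now remove from $H\cup R$, for as long as possible, copies of $C_{2k}$ which contain an edge of $H$. This uses $O(n^{3/2})$ edges. Let $H'$ and $R'$ be what is left of $H$ and $R$. It suffices to show that $\Delta(H')\leq D$.

Suppose that the neighbourhood $Y$ of some vertex $z$ in $H'$ has size greater than $D$. At least $\eta D^2/4-O(n^{3/2})=\Omega(n^{8/5})$ edges of $R'$ meet $Y$ and avoid $z$. By Theorem~\ref{thm:BS}, there is a copy of $C_{2k}$ either among those with both ends in $Y$ or among those with exactly one end in $Y$. In both cases, two vertices of $Y$ lie at distance two on this cycle. Replacing the vertex between them by $z$ gives another cycle that we could have removed, a contradiction.
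\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Take $A^*$ from Proposition~\ref{prop:reserve} and apply Proposition~\ref{prop:greedy} to $G-F-A^*$, with $\eta/2$ in place of $\eta$. Let $L$ be the union of $F$ and the remainder. Then $\Delta(L)\leq4D$ and $G-L-A^*$ has a $C_{2k}$-decomposition.

Given $X_1,\dots,X_r$, note that $r\leq n^{11/6}$. For each $i$ in turn we choose an index $j$ with $X_i\subseteq T_j$, put $S_i:=U_j$ and delete $X_i$ from $T_j$. Initially $\Omega(n^{9/10})$ indices were suitable for $X_i$. We exclude at most $4n^{5/6}$ for which $T_j$ has already lost a vertex of $X_i$, at most $8r/t=O(n^{5/6})$ for which $T_j$ has lost at least $t/2$ vertices, and at most $4k^2$ for which $U_j$ meets the prescribed set. So a choice is always available. At the end each $|T_j|$ is even and at least $t/2-4$, and Theorem~\ref{thm:sotteau} decomposes what remains of $A^*$.
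\end{proof}

\section{Cycles of length four}\label{sec:c4}

In this section $\eps:=10^{-3}$, $\eta:=10^{-6}$, and $G$ is a large $C_4$-divisible graph on $n$ vertices with $\delta(G)\geq2n/3-1$. Each vertex has at most $n/3+1$ non-neighbours, counting itself, so any two vertices have at least $n/3-2$ common neighbours. Moreover,
\begin{equation}\label{eq:extend}
\text{if $X$ is $\alpha$-rich, then $X\cup\{w\}$ is $(\alpha/10)$-rich for at least $3n/5$ vertices $w$.}
\end{equation}
Otherwise the common neighbourhood $Q$ of $X$ would satisfy $e(V(G),Q)\leq(3/5+2/50)n|Q|<\delta(G)|Q|$.

\subsection{Reduction modulo two}

We identify graphs on $V(G)$, not necessarily subgraphs of $G$, with their edge vectors over $\mathbb F_2$. The \emph{triple} on distinct vertices $x,y,z$ is $[xyz]:=xy+yz+zx$. It is \emph{rich} if $\{x,y,z\}$ is $\eps$-rich. A \emph{square} is a vector $ab+bc+cd+da$, where $\{a,b,c,d\}$ is an $\eta$-rich set of size four. For a family $\cP$ of edge-disjoint cherries, let
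\[
\partial\cP:=\sum_{xzy\in\cP}xy.
\]
If $\partial\cP=0$, then $\cP$ splits into pairs of cherries with the same ends, that is, into copies of $C_4$.

Let $J\subseteq G$ be a graph with zero or four edges, to be specified later. Order $V(G)$, and join each two consecutive vertices through a picked common neighbour in $G-J$. By \eqref{eq:pick}, this gives a connected spanning graph $F_0\subseteq G-J$ of bounded degree. Let $L$ be given by Lemma~\ref{lem:absorb} with $k=2$ and $F:=F_0\cup J$.

\begin{prop}\label{prop:cherries}
The following hold.
\begin{enumerate}[\rm(i)]
\item The graph $L-J$ has a decomposition into cherries.
\item If $\cP$ is a decomposition of $L$ into cherries, then $\partial\cP$ is the sum of a sparse list of triples.
\item If, for some such $\cP$, the vector $\partial\cP$ is the sum of a sparse list of rich triples, then $G$ has a $C_4$-decomposition.
\end{enumerate}
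\end{prop}

\begin{proof}
(i) This is a standard property of connected graphs with an even number of edges. Orient $L-J$ arbitrarily. The number of vertices of odd outdegree is even, and reversing all edges of a path between two of them reduces it by two. Once every outdegree is even, pair up the edges leaving each vertex.

(ii) The graph $\partial\cP$ has maximum degree at most $4D$. Its degrees are even because those of $L$ are, so it splits into edge-disjoint cycles. A cycle $v_1\dots v_\ell$ is the sum of the triples of consecutive terms in the ordering $v_1,v_2,v_\ell,v_3,v_{\ell-1},\dots$ of its vertices. Each vertex lies in at most three of these.

(iii) The number of edges of $\partial\cP$ has the parity of $|\cP|=e(L)/2$, which is even. So the list has even length, and we pair up its members (compare \cite[Lemma~3.1]{SFY}). Consider a pair $[v_1v_2v_3]$, $[v_1'v_2'v_3']$. By \eqref{eq:extend}, at least $n/5$ vertices extend both triples to $(\eps/10)$-rich sets. Pick one, $w_1$. Then
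\[
[v_1v_2v_3]+[w_1v_2v_3]=v_1v_2+v_2w_1+w_1v_3+v_3v_1
\]
is a square, and likewise for the other triple. In the same way, replace $v_2,v_2'$ by a picked vertex $w_2$, and then $v_3,v_3'$ by a picked vertex $w_3$. All four-element sets used are $(\eps/1000)$-rich, and both triples have become $[w_1w_2w_3]$. So the sum of our pair is a sum of six squares.

It follows that $\partial\cP$ is the sum of a sparse list of squares. Apply Lemma~\ref{lem:absorb} to their vertex sets $X_i$. If the $i$th square is $ab+bc+cd+da$, decompose $K(S_i,X_i)$ into the cherries $asb,csd$ for one vertex $s\in S_i$ and the cherries $bsc,dsa$ for each of the other three. The image of this family under $\partial$ is the $i$th square. Together with $\cP$, these families decompose $L\cup\bigcup_iK(S_i,X_i)$ into cherries whose total image is zero. So this graph has a $C_4$-decomposition, and by Lemma~\ref{lem:absorb} so does the rest of $G$.
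\end{proof}

\subsection{Case distinction}

Given distinct vertices $x_1,x_2,x_3$, let $Y_i$ be the common neighbourhood of the two other than $x_i$. We call $G$ \emph{extremal} if, for some choice of $x_1,x_2,x_3$, fewer than $\eps n$ vertices have at least $\eps n$ neighbours in each of $Y_1,Y_2,Y_3$.

\begin{lemma}\label{lem:c4nonext}
If $G$ is not extremal, then it has a $C_4$-decomposition.
\end{lemma}

\begin{proof}
For any triple $[x_1x_2x_3]$ we can pick $w$ so that the three triples on the right of
\[
[x_1x_2x_3]=[wx_2x_3]+[x_1wx_3]+[x_1x_2w]
\]
are rich. Now apply Proposition~\ref{prop:cherries} with $J$ empty.
\end{proof}

\subsection{$G$ is extremal}

Here a single parity condition has to be met. We first describe the structure of $G$.

\begin{prop}\label{prop:c4structure}
If $G$ is extremal, then $V(G)$ has a partition into classes $V_1,V_2,V_3$ and a subset of \emph{typical} vertices such that:
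\begin{enumerate}[\rm(P1)]
\item each class has size at most $n/3+8\eps n$, and all but at most $\eps n$ vertices are typical;
\item every triple which has at least two typical vertices and avoids some class is rich;
\item if no vertex has neighbours in all three classes, then every vertex is typical, and either all classes are independent or, after relabelling, $e(V_2,V_2)=e(V_1,V_3)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_1,Y_2,Y_3$ witness that $G$ is extremal. Put each vertex $v$ in a class $V_i$ for which $d(v,Y_i)$ is smallest, and call $v$ typical if $d(v,Y_i)\leq n/100$. This smallest value is less than $\eps n$ for all but at most $\eps n$ vertices, so
\begin{equation}\label{eq:few}
e(V_1,Y_1)+e(V_2,Y_2)+e(V_3,Y_3)\leq2\eps n^2.
\end{equation}
As $|Y_i|\geq n/3-2$, some vertex of $Y_i$ has at most $7\eps n$ neighbours in $V_i$. This gives (P1).

Any two of $Y_1,Y_2,Y_3$ intersect in the same set $Y_0$. By \eqref{eq:few}, $\delta(G)|Y_0|\leq2\eps n^2$, so $|Y_0|\leq4\eps n$. Let $v\in V_i$ and $j\neq i$. Then $d(v,Y_i\cup Y_j)\geq n/3-5\eps n$, and so $d(v,Y_j)\geq n/7$. If $v$ is typical, then it has at most $n/100+3$ non-neighbours outside $Y_i$, and so at most $n/50$ in $Y_j$. Thus a triple as in (P2) which avoids $V_j$ has at least $n/7-2n/50$ common neighbours in $Y_j$.

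For (P3), say that a vertex \emph{misses} a class in which it has no neighbour. Classes have size at least $n/3-16\eps n$. So each vertex has at most $17\eps n$ non-neighbours outside a class that it misses, and at least $n/4$ neighbours in each of the other two. By \eqref{eq:few}, at most $8\eps n$ vertices of $Y_i$ have a neighbour in $V_i$. Hence every $v\in V_i$ is typical, and the class it misses contains all but at most $25\eps n$ vertices of $Y_i$. This class therefore depends only on $i$; call it $V_{\pi(i)}$. The vertices of $V_{\pi(i)}$ miss $V_i$, so $\pi(\pi(i))=i$. Thus $\pi$ is the identity or a transposition.
\end{proof}

\begin{lemma}\label{lem:c4ext}
If $G$ is extremal, then it has a $C_4$-decomposition.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:c4structure}. Call a triple \emph{transversal} if it meets all three classes and has at least two typical vertices.

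Given any triple $[xyz]$, use \eqref{eq:extend} to pick typical vertices $x',y',z'$ such that $[x'yz]$, $[xy'z]$ and $[xyz']$ are rich. The eight triples with one vertex from each of $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$ sum to zero. By (P2), it follows that $[xyz]$ is a sum of seven triples, each rich or transversal. So, for any $J$ and any decomposition $\cP$ of $L$ into cherries, Proposition~\ref{prop:cherries}(ii) shows that
\begin{equation}\label{eq:list}
\partial\cP\text{ is the sum of a sparse list of triples, each rich or transversal.}
\end{equation}

Given two transversal triples, pick typical vertices $w_i\in V_i$ for $i=1,2,3$. If $[v_1v_2v_3]$ is one of the two, with $v_i\in V_i$, then
\[
[v_1v_2v_3]+[w_1v_2v_3]=[v_1w_1v_2]+[v_1w_1v_3],
\]
and the triples on the right are rich by (P2). Three such replacements turn each of the two into $[w_1w_2w_3]$, so their sum is a sum of twelve rich triples. By Proposition~\ref{prop:cherries}(iii), it now suffices to arrange that the list in \eqref{eq:list} has an even number of transversal members.

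Call a four-edge graph $J\subseteq G$ a \emph{switch} if it has two decompositions into cherries whose images under $\partial$ differ by the sum of a transversal triple and a rich triple which is not transversal. If $J$ is a switch, then we can extend a decomposition of $L-J$ in two ways, and one of them gives the required parity. By (P3), there are three cases.

\medskip\noindent\textbf{Case 1:} \emph{Some vertex $z$ has neighbours in all three classes.}

By (P1), $z$ has at least $n/7$ neighbours in each of two classes, say $V_1$ and $V_2$. Choose typical neighbours $a,a'\in V_1$ and $b\in V_2$, and any neighbour $c\in V_3$. The star joining $z$ to these four vertices has the decompositions $\{aza',bzc\}$ and $\{azb,a'zc\}$. Their images differ by $[abc]+[aa'c]$, so this star is a switch.

\medskip\noindent\textbf{Case 2:} \emph{Every vertex is typical and all classes are independent.}

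Choose a triangle of $G$, with vertices $z,a,b$, and a further neighbour $c$ of $z$. The triangle together with $zc$ has the decompositions $\{zab,bzc\}$ and $\{zba,azc\}$. Their images differ by $[zab]+[abc]$. The first triple is transversal and the second avoids the class of $z$, so again we have a switch.

\medskip\noindent\textbf{Case 3:} \emph{Every vertex is typical and $e(V_2,V_2)=e(V_1,V_3)=0$.}

We count as in~\cite{taylor}. Since $\delta(G)$ is even, $3\delta(G)\geq2n-2$. The degrees in the three classes are at most $|V_1|+|V_2|-1$, $|V_1|+|V_3|$ and $|V_2|+|V_3|-1$. These bounds sum to $2n-2$, so each equals $\delta(G)$. Writing $a:=|V_1|$, we find that $G$ is $2a$-regular, $n=3a+1$ and $V_1$ is a clique. As $4$ divides $e(G)=4a^2-a(a-1)$, the number $e(G[V_1])=\binom a2$ is even.

Take $J$ empty. A cherry in $G$ has an odd number of edges inside $V_1$ exactly when it has one end in $V_1$ and the other in $V_2$. This depends only on its ends, so every copy of $C_4$ has an even number of edges inside $V_1$. Hence $e(L[V_1])$ is even, and therefore $\partial\cP$ has an even number of edges between $V_1$ and $V_2$. A transversal triple has one such edge and any other triple has zero or two. So the list in \eqref{eq:list} has the required parity.
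\end{proof}

Lemmas~\ref{lem:c4nonext} and~\ref{lem:c4ext} prove Theorem~\ref{thm:main} for $k=2$.

\section{Even cycles of length at least eight}\label{sec:long}

Let $G$ be a graph on $n$ vertices and let $X\subseteq V(G)$. Let $\Gamma$ be the graph on $X$ whose edges are the $\eta$-rich pairs. We call $X$ \emph{$\eta$-linked} if every set of at most three vertices of $\Gamma$ has at least $\eta n$ common neighbours in $\Gamma$. In this case any two distinct vertices can be joined in $\Gamma$ by a path of any given bounded length at least two, with all interior vertices picked. The next lemma will finish both the non-extremal and the extremal cases.

\begin{lemma}\label{lem:linked}
Let $k\geq4$ and $1/n\ll\eta,1/k$. Let $G$ be a $C_{2k}$-divisible graph on $n$ vertices with $\delta(G)\geq\eta n$. Suppose that either $X=V(G)$, or $G$ is bipartite and $X$ is one of its sides. If $X$ is $\eta$-linked, then $G$ has a $C_{2k}$-decomposition.
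\end{lemma}

\subsection{Proving Lemma~\ref{lem:linked}}

We identify a walk in $\Gamma$ with the vector in $\mathbb Z^{E(\Gamma)}$ which counts how often it uses each edge, in either direction.

\begin{prop}\label{prop:signed}
In the setting of Lemma~\ref{lem:linked}, let $W$ be a closed walk in $\Gamma$ whose length is a positive multiple of $k$ and which visits each vertex $O(D)$ times. Then $W=\sum_j\pm Q_j$ for some sparse list of $k$-cycles $Q_j$ in $\Gamma$.
\end{prop}

\begin{proof}
We describe two moves. Each changes a walk by a signed sum of $O(1)$ cycles of length $k$, using only vertices named in the move and $O(1)$ picked vertices. We denote such a change by~$\equiv$.

\smallskip
(a) \emph{A subwalk $xay$ may be replaced by any walk $xby$.}
If $x\neq y$, pick a path of length $k-2$ from $x$ to $y$ avoiding $a$ and $b$. It closes both walks into $k$-cycles, whose difference is $xay-xby$. If $x=y$, pick $u$ adjacent to $a,b$ and then $c$ adjacent to $x,u$. By the first case, $xau\equiv xcu$ and $axc\equiv auc$. Adding these and cancelling gives $xax\equiv ucu$. By symmetry, $xbx\equiv ucu$.

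\smallskip
(b) \emph{A subwalk $w_0\dots w_{k+2}$ may be replaced by some walk of length two with the same ends.}
By (a), we may replace $w_1,\dots,w_{k-2}$ in turn by picked vertices, so that $w_0,\dots,w_{k-2}$ are distinct. Pick $c$ adjacent to $w_{k-2},w_k,w_0$ and $c'$ adjacent to $w_k,w_{k+2},w_0$. Use (a) to replace $w_{k-1}$ by $c$, then $w_{k+1}$ by $c'$, and then $w_k$ by $w_0$. We now have the $k$-cycle $w_0\dots w_{k-2}cw_0$ followed by $w_0c'w_{k+2}$. Subtract the cycle.

\smallskip
Apply (b) repeatedly until the closed walk has length $k$. In each step after the first, choose a subwalk whose interior contains the three visits left by the previous step. In a final step, use (a) to make the $k$ vertices distinct and subtract the resulting cycle.

There are $O(nD)$ steps, so each vertex is picked $O(D)$ times by \eqref{eq:pick}. Each visit, whether original or picked, takes part in at most two steps. So the cycles used form a sparse list.
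\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
Order $X$. For each two consecutive vertices $x,y$, pick a common neighbour $w$ in $\Gamma$, and then pick common neighbours in $G$ of $x,w$ and of $w,y$. The resulting paths of length four form a connected graph $F\subseteq G$ of bounded degree which contains $X$. Let $L\supseteq F$ be given by Lemma~\ref{lem:absorb}. Every edge of $L$ meets $X$, so $L$ is connected apart from isolated vertices. Since $L$ is $C_{2k}$-divisible, it has an Euler tour
\[
x_0z_1x_1z_2\dots z_mx_m,\qquad\text{where $x_m=x_0$, all $x_i$ lie in $X$ and $k$ divides $m$.}
\]
For each $i$, pick a path $P_i$ of length $k-1$ in $\Gamma$ from $x_{i-1}$ to $x_i$ which avoids $z_i$. These paths form a sparse list, and their concatenation $W$ is a closed walk of length $m(k-1)$. By Proposition~\ref{prop:signed}, $-W$ is a signed sum of a sparse list of $k$-cycles. Replace each negative term $-Q$ by $2k-1$ copies of $Q$. This gives a sparse list of $k$-cycles $Q_1,\dots,Q_s$ in $\Gamma$ with
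\[
P_1+\dots+P_m+Q_1+\dots+Q_s\equiv0\pmod{2k}.
\]

For each edge $xy$ of $\Gamma$, split its occurrences in these paths and cycles into bundles of size $2k$. Apply Lemma~\ref{lem:absorb} with one set $\{x,y\}$ for each bundle. Use the $2k$ vertices of the corresponding set $S$ to subdivide the $2k$ occurrences, one vertex for each. This uses every edge of $K(S,\{x,y\})$ exactly once. When choosing $S$, avoid the current vertices of the $2k$ paths and cycles concerned, and also $z_i$ for each $P_i$ among them. This forbids at most $4k^2$ vertices.

Each $Q_j$ has now become a copy of $C_{2k}$ in $G$. Each $P_i$ has become a path of length $2k-2$, which forms a copy of $C_{2k}$ with the cherry $x_{i-1}z_ix_i$. These copies decompose the union of $L$ and the graphs $K(S,\{x,y\})$. Lemma~\ref{lem:absorb} decomposes the rest of $G$.
\end{proof}

\subsection{$G$ is close to two cliques or to bipartite}

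If $\delta(G)\geq n/2$ and $V(G)$ is not linked, then $G$ has one of the two extremal structures found in~\cite{taylor}. We treat them together.

\begin{prop}\label{prop:structure}
Let $1/n\ll\eta\ll\eps\ll1$. Let $G$ be a graph on $n$ vertices with $\delta(G)\geq n/2$ such that $V(G)$ is not $\eta$-linked. Then there are a partition $A,B$ of $V(G)$ and a graph $G_0\in\{G[A]\cup G[B],\,G[A,B]\}$ such that
\begin{equation}\label{eq:structure}
|A|\leq|B|\leq(1/2+\eps)n,\qquad\delta(G_0)\geq n/5,\qquad e(G-G_0)\leq\eps^2n^2/4.
\end{equation}
\end{prop}

\begin{proof}
Take $x_1,x_2,x_3$ with fewer than $\eta n$ common neighbours in $\Gamma$. Let $N_i:=N_G(x_i)$ and $W_i:=\{v:d(v,N_i)<\eta n\}$. At most $2\eta n$ vertices lie outside $W_1\cup W_2\cup W_3$. Each $v\in W_i$ satisfies
\begin{equation}\label{eq:degree}
n/2\leq d(v)\leq n-|N_i|+\eta n\leq n/2+\eta n,
\end{equation}
so $e(G)\leq(1/4+2\eta)n^2$. Two of the sets $N_i$ share at least $n/6$ vertices, say $N_1$ and $N_2$. Since $e(W_1\cup W_2,N_1\cap N_2)\leq\eta n^2$, some vertex has at most $6\eta n$ neighbours in $W_1\cup W_2$. Hence $|W_3|\geq n/2-8\eta n$. Write $W:=W_3$, $N:=N_3$ and $\gamma:=\sqrt\eta$. Then $e(W,N)\leq\eta n^2$, and $n/2\leq|N|\leq n/2+\eta n$ by \eqref{eq:degree}. Consider the partition into $N$ and its complement $\overline N$.

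If $|W\cap N|\leq\gamma n$, then $|\overline N\setminus W|\leq2\gamma n$ and so $e(\overline N,N)\leq3\gamma n^2$. In this case call an edge \emph{wrong} if it crosses the partition.

Otherwise, some vertex of $W\cap N$ has at most $\gamma n$ neighbours in $W$, and so at most $(\gamma+\eta)n$ in $W\cup N$. Then $|W\cup N|\leq(1/2+\gamma+\eta)n$, which gives $|N\setminus W|\leq2\gamma n$ and $e(N,N)\leq3\gamma n^2$. So $e(N,\overline N)\geq(1/4-3\gamma)n^2$. In this case call an edge \emph{wrong} if it does not cross the partition.

Either way, at most $4\gamma n^2$ edges are wrong, so at most $32\gamma n$ vertices lie in more than $n/4$ wrong edges. Move all these vertices to the other side simultaneously. For the new partition, at most $36\gamma n^2$ edges are wrong and each vertex lies in at least $n/4-32\gamma n$ edges which are not. Let $G_0$ consist of the edges which are not wrong.
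\end{proof}

\begin{lemma}\label{lem:longext}
Let $k\geq4$ and $1/n\ll\eps\ll1/k$. Let $G$ be a $C_{2k}$-divisible graph on $n$ vertices with $\delta(G)\geq n/2$. Suppose that a partition $A,B$ of $V(G)$ and a graph $G_0\in\{G[A]\cup G[B],\,G[A,B]\}$ satisfy \eqref{eq:structure}. Then $G$ has a $C_{2k}$-decomposition.
\end{lemma}

\begin{proof}
We refer to the two possibilities for $G_0$ as the \emph{clique case} and the \emph{bipartite case}. Let $H:=G-G_0$. Both $e(G)$ and $e(A,B)$ are even, so $e(H)$ is even. We will pair up the edges of $H$ and extend each pair to a copy of $C_{2k}$. Let $Z:=\{v:d_H(v)>\eps n\}$, so $|Z|\leq\eps n/2$. The $G_0$-neighbours of any vertex lie in a single class, and a vertex outside $Z$ is adjacent to all but at most $2\eps n$ vertices of that class.

\medskip\noindent\emph{Pairing the edges.}
In the clique case we first set aside $2k$ \emph{special} pairs which, as in~\cite{taylor}, will correct divisibility. Each consists of two disjoint edges, one of which has an end outside $Z$. To find the next special pair, take $a\in A\setminus Z$ not met by the earlier ones. It lies in an edge $ab$ of $H$, since $|A|\leq n/2$. If $|A|<n/2$, then every vertex of $A$ has at least two neighbours in $B$, so another unused vertex of $A$ supplies an edge of $H$ disjoint from $ab$. If $|A|=|B|$, then every vertex of $B$ has a neighbour in $A$, so an unused vertex of $B\setminus N_G(a)$ supplies one.

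Next, in both cases, take each $z\in Z$ in turn and pair up the unpaired edges of $H$ at $z$. If their number is odd, leave out one whose other end is outside $Z$. Such an edge exists because $d_H(z)>|Z|+2k$. Finally, pair up the remaining edges arbitrarily.

Every pair is now a cherry or consists of disjoint edges $uv,u'v'$ with $u\notin Z$. Each vertex has degree one in at most $\eps n$ pairs. For vertices of $Z$, this holds because $2k+|Z|+1\leq\eps n$.

\medskip\noindent\emph{Choosing path lengths.}
We will close each cherry by a path of length $2k-2$ in $G_0$. Note that its ends lie in the same class. For disjoint edges $uv,u'v'$ with $u\notin Z$, we will use a path of length $\ell\in\{2,3\}$ from $u$ to $u'$ and a path of length $2k-2-\ell\geq3$ from $v$ to $v'$.

In the bipartite case, let $\ell=2$ if $u,u'$ lie in the same class and $\ell=3$ otherwise. In the clique case, label $u',v'$ so that $u,u'$ lie in the same class. Then both values of $\ell$ are allowed, and the numbers of edges they use inside $A$ differ by one. Since there are $2k$ special pairs, we can choose the lengths so that the number of edges left inside $A$ will be divisible by $2k$.

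\medskip\noindent\emph{Finding the paths.}
Treat the pairs in turn. Build each path from its first end along unused edges of $G_0$, picking its interior vertices outside $Z$. There are at most $k\epsilon^2n^2/4$ picks, where $\epsilon:=\eps$. As long as each has at least $n/10$ candidates, \eqref{eq:pick} shows that no vertex is picked more than $\eps n$ times, so no vertex loses more than $3\eps n$ edges of $G_0$.

Each new vertex must be adjacent to its predecessor, and the last interior vertex must also be adjacent to the far end. In the latter situation the predecessor lies outside $Z$ and, by our choice of lengths, in the same class as the far end. So the next pick has at least $n/5-8\eps n-|Z|\geq n/10$ candidates, and the process can be completed.

\medskip
Removing all these cycles leaves a $C_{2k}$-divisible graph $G'\subseteq G_0$ with $\delta(G')\geq n/10$. In $G'$, each vertex outside $Z$ has at least $n/5-8\eps n\geq n/10$ common neighbours with every vertex of its own class. In the bipartite case, $A$ is therefore $(1/10)$-linked and Lemma~\ref{lem:linked} decomposes $G'$. In the clique case, $G'[A]$ and $G'[B]$ are both $C_{2k}$-divisible and each has a $(1/10)$-linked vertex set, so Lemma~\ref{lem:linked} decomposes each of them.
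\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=2$ was settled in Section~\ref{sec:c4}. For $k\geq4$, choose $1/n\ll\eta\ll\eps\ll1/k$. If $V(G)$ is $\eta$-linked, apply Lemma~\ref{lem:linked}. Otherwise, apply Proposition~\ref{prop:structure} and Lemma~\ref{lem:longext}.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:linked} uses $k\geq4$ only to find a path of length $k-2$ in move (a). It therefore also works for $k=3$ when $\Gamma$ is complete. This recovers the theorem of~\cite{BKLO} that minimum degree $(1/2+\eps)n$ suffices for a $C_6$-decomposition of a large $C_6$-divisible graph. Taylor~\cite{taylor} conjectured that $n/2$ suffices here too. We have not addressed that conjecture.

\end{document}
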